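\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,palatino,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{A $b$-symplectic realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed cosymplectic manifold has a branched double cover which is the critical hypersurface of a closed, connected, orientable $b$-symplectic manifold. This follows from a theorem on symplectic manifolds with boundary: after passing to a branched double cover, any boundary component of any compact symplectic manifold can be capped off.
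\end{abstract}

\maketitle

\section{Introduction}

Near a point of the critical hypersurface, all $b$-symplectic forms of a given dimension look alike. Near the whole hypersurface they were described by Guillemin, Miranda and Pires \cite{GMP}. A compact coorientable critical hypersurface $Z$ carries a cosymplectic structure $(\alpha,\beta)$, and on a collar of $Z$ the form is
\begin{equation}\label{semilocal}
\omega=\alpha\wedge\frac{da}{a}+\beta .
\end{equation}
Every cosymplectic structure defines such a collar. Braddell, Kiesenhofer and Miranda \cite{BKM} refined this description to a slice theorem for compact groups acting transversely to the leaves of $Z$. Their main tool is a finite cover on which $Z$ becomes the product $S^1\times\mathcal L$ of a circle and a leaf.

These results are semilocal, and they do not say which models occur globally. \emph{Which cosymplectic manifolds are the critical hypersurface of a closed orientable $b$-symplectic manifold?} This is one of the two existence problems posed by Frejlich, Mart\'{\i}nez Torres and Miranda \cite{FMM}. For connected $Z$ it is equivalent to asking whether $Z$ bounds a compact symplectic manifold \cite{FMM,Cav}. In the symmetric setting of \cite{BKM} the finite cover gives an answer: as a Poisson manifold, $S^1\times \mathcal L$ is the critical hypersurface of $S^2\times\mathcal L$. Without symmetry, no finite cover need be a product. A general answer is known in dimension three:

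\begin{theorem}[Eliashberg \cite{El04}, Frejlich--Mart\'{\i}nez Torres--Miranda \cite{FMM}]\label{dimthree}
Every closed connected cosymplectic $3$-manifold bounds a compact symplectic manifold, and is the critical hypersurface of a closed orientable $b$-symplectic manifold.
\end{theorem}

\begin{remark}
The proof uses the generation of surface mapping class groups by Dehn twists. In higher dimensions little is known about the symplectomorphisms of a general leaf. Monodromies built from Dehn twists are treated in \cite{FMM}, and the general filling problem comes up again in \cite[Section 5]{AEO}.
\end{remark}

We show that in every dimension the problem has a positive answer after a branched double cover. There is no assumption on the leaves, which may be non-compact, on the monodromy, or on the periods of $\alpha$ and $\beta$.

\begin{theorem}\label{main}
Let $(Z,\alpha,\beta)$ be a closed cosymplectic manifold of dimension $2n-1\geq 3$, possibly disconnected, and let $m\geq 2$. There are a cosymplectic submanifold $B\subset Z$ of codimension two, meeting every component of $Z$, and an $m$-fold cyclic cover $\pi:\tilde Z\to Z$ branched along $B$, with the following properties.
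\begin{enumerate}[(i)]
\item $\tilde Z$ has a cosymplectic structure $\tilde\alpha=\pi^*\alpha$, $\tilde\beta=\pi^*\beta+d\gamma$, where the one-form $\gamma$ is arbitrarily small and is supported arbitrarily close to $\pi^{-1}(B)$.
\item $(\tilde Z,\tilde\beta)$ is the oriented boundary of a compact connected symplectic manifold.
\item $\tilde Z$ is the whole critical hypersurface of a closed, connected, orientable $b$-symplectic manifold, whose form near $\tilde Z$ is $\tilde\alpha\wedge \frac{da}{a}+\tilde\beta$.
\end{enumerate}
\end{theorem}

The cover cannot be omitted from this statement, because of disconnected $Z$ (Example \ref{necessary}). We do not decide whether it can be omitted for connected $Z$ of dimension at least five. That form of the problem remains open.

Theorem \ref{main} is a case of Theorem \ref{capping}, which places no condition at all on the boundary. In particular, \emph{every compact symplectic manifold with boundary, of dimension at least four, has a branched double cover which is a domain in a closed symplectic manifold}.

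The proof has two parts.
\begin{enumerate}
\item Every closed odd-dimensional oriented manifold with a closed two-form of maximal rank has a \emph{punctured filling}: a symplectic filling with an additional concave contact boundary.
\item The concave boundary can be removed in a branched cover. It can be taken to consist of overtwisted spheres, and a suitable \emph{embedded} Lagrangian disc would allow us to remove such a sphere. The $h$-principle only gives immersed discs. We branch along a Donaldson hypersurface which avoids the discs and links their double point loops, so that the discs have disjoint embedded lifts.
\end{enumerate}
Part (1) in a given dimension uses parts (1) and (2) two dimensions lower.

Besides Theorem \ref{dimthree}, the closest earlier work is that of Eliashberg and Murphy \cite{EM}, who proved (1) for contact manifolds of dimension at least five. Conway and Etnyre \cite{CE} and Lazarev \cite{La} constructed caps for contact manifolds, and Fine and Panov \cite{FP} showed that closed oriented manifolds of even dimension are dominated by symplectic ones. We also adapt several known ideas. Hypersurfaces avoiding an isotropic submanifold are due to Auroux, Gayet and Mohsen \cite{AGM}. The estimate in Proposition \ref{inward} is modelled on the open book construction of Giroux and Mohsen \cite{Gi}. Lifting an immersion to an embedding in a finite cover is a classical device in low-dimensional topology \cite{Sc}.

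\section{Preliminaries}

\subsection{$b$-Symplectic manifolds and fillings}

A \textbf{$b$-symplectic form} on a manifold $M$ with a hypersurface $Z$ is a closed non-degenerate two-form on the bundle whose sections are the vector fields tangent to $Z$. We only need the model \eqref{semilocal}, and refer to \cite{GMP} for the general theory.

\begin{definition}
A \textbf{Hamiltonian structure} on a closed oriented manifold $\Sigma^{2n-1}$ is a closed two-form $\beta$ such that $\tau\wedge\beta^{n-1}>0$ for some one-form $\tau$. We call $\tau$ a \textbf{framing} and write $\xi=\ker\tau$. A \textbf{cosymplectic structure} is a Hamiltonian structure with a closed framing.
\end{definition}

A closed oriented hypersurface in a symplectic manifold inherits a Hamiltonian structure. By the neighbourhood theorem for hypersurfaces, for any framing it has a collar $(-\delta,\delta)\times\Sigma$ on which
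\begin{equation}\label{collar}
\omega=\beta+d(t\tau).
\end{equation}
Thus symplectic manifolds can be glued along boundary components that have the same Hamiltonian structure and opposite orientations.

The \textbf{Liouville field} $X$ of a primitive $\lambda$ of $\omega$ is defined by $\iota_X\omega=\lambda$. We write $\Pi$ for the Poisson bivector of $\omega$, with $\Pi(dx,dy)=1$ when $\omega=dx\wedge dy$. Then $X(f)=\Pi(df,\lambda)$. On the collar \eqref{collar},
$$\Pi=\partial_t\wedge R_t+\Pi_t ,$$
where $R_t$ spans the kernel of $\beta+t\,d\tau$ on $\Sigma$, $\tau(R_t)=1$, and $\Pi_t$ is the bivector of $(\beta+t\,d\tau)|_\xi$.

\begin{definition}
A \textbf{punctured filling} of $(\Sigma,\beta)$ is a compact symplectic manifold $(W,\omega)$ with oriented boundary $\Sigma\sqcup Y$ and $\omega|_{T\Sigma}=\beta$, together with a primitive $\lambda$ of $\omega$ near $Y$ whose Liouville field points into $W$. We call $Y$ the \textbf{concave boundary}. If $Y$ is empty, $W$ is a \textbf{filling}.
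\end{definition}

The form $\lambda$ restricts to a contact form on $Y$. If two functions increase strictly along a vector field, so do their regularized maximum and minimum. Hence a corner between two faces which the Liouville field crosses in the same direction can be rounded, and we will do this without further comment.

\begin{proposition}[\cite{FMM,Cav}]\label{double}
If $W$ is a filling of a cosymplectic manifold $(Z,\alpha,\beta)$, the double of $W$ is a closed orientable $b$-symplectic manifold with critical hypersurface $Z$ and form \eqref{semilocal} near $Z$.
\end{proposition}

\begin{proof}
Take $\tau=\alpha$ in \eqref{collar}, and give the collar of $Z$ in the double a coordinate $a$ with $t=-|a|$. Replace $\beta+dt\wedge\alpha$ by $\beta-\phi(a)\,da\wedge\alpha$. Here $\phi$ is odd and positive for $a>0$, equals $1/a$ near $0$, and equals $\pm1$ near the ends of the collar.
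\end{proof}

\subsection{Prequantum bundles and cyclic covers}

A \textbf{prequantum bundle} for a closed two-form $\omega$ is a Hermitian line bundle $L$ with a unitary connection $\nabla$ of curvature $-i\omega$. Two prequantum bundles differ by a flat bundle. An isomorphism between them over a submanifold therefore extends to a tubular neighbourhood. In particular, they can be glued along hypersurfaces.

If $d\lambda=\omega$, the connection $\nabla+i\lambda$ is flat. The \textbf{order} of a prequantum bundle on a punctured filling is the least $N\ge1$ such that the $N$-th power of this flat bundle is trivial near $Y$, if there is one.

Let $s$ be a section of a Hermitian line bundle with connection over a symplectic manifold. The function
$$Q(s)=\Pi(\Re\nabla s,\Im\nabla s),$$
computed in a local unitary frame, does not depend on the frame. We call $s$ \textbf{positive} if $Q(s)>0$ wherever $s=0$. This condition does not depend on the connection, and it makes the zero set a symplectic submanifold. For a section over a framed Hamiltonian structure we define $Q_\xi(s)$ and positivity in the same way, using $\Pi_0$.

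A section $s$ of $L^k$ defines, off its zero set, the primitive
$$\lambda_s=-\tfrac1k\Im(\nabla s/s)$$
of $\omega$. The section $s/|s|$ is parallel for $\nabla+ik\lambda_s$. We denote the Liouville field of $\lambda_s$ by $X_s$. Since $d|s|^2=2|s|^2\Re(\nabla s/s)$,
\begin{equation}\label{norm}
X_s(|s|^2)=-\tfrac2k\,Q(s).
\end{equation}
So for positive $s$ the field $X_s$ points into the thin tubes $\{|s|\le\rho\}$.

Let $E$ be a Hermitian line bundle with connection. On its total space, write $v$ for the tautological section and put
$$\mu=\tfrac12\Im(\bar v\,\nabla v).$$
The next statement is the usual construction of symplectic branched covers \cite{Gr,Au}.

\begin{proposition}\label{cover}
Let $\sigma$ be a positive section of $E^m$ over a compact symplectic manifold $(W,\omega)$, with zero set transverse to $\partial W$. Let
$$\pi:W_\sigma=\{v\in E: v^m=\sigma\}\to W$$
be the associated cyclic cover, and let $\chi$ be a function on $W$ equal to $1$ near $\sigma^{-1}(0)$. Then $\pi^*\omega+\epsilon\, d(\chi\mu)$ is symplectic for all small $\epsilon>0$. If $\sigma$ is positive on a framed boundary component $(\Sigma,\beta,\tau)$, then $\pi^*\tau$ is a framing of its preimage for all small $\epsilon>0$.
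\end{proposition}

\begin{proof}
The top power of the form is $\pi^*\omega^n+n\epsilon\,\pi^*\omega^{n-1}\wedge d(\chi\mu)+O(\epsilon^2)$. The first term is positive off $\{v=0\}$ and vanishes on it. Along $\{v=0\}$ the kernel of $d\pi$ is the fibre of $E$, on which $d\mu$ is the area form. As $\sigma$ is positive, the second term is positive near $\{v=0\}$. This proves the first claim. The same argument applies to $\pi^*\tau\wedge(\pi^*\beta+\epsilon\,d(\chi\mu))^{n-1}$.
\end{proof}

\subsection{Transversality and flexibility}

We use the following known results.

\begin{theorem}[Donaldson \cite{Do}, Mohsen {\cite[\S 2.2]{Mo}}]\label{DM}
Consider a symplectic manifold with a prequantum bundle $L$ and a compatible almost complex structure $J$. Let $K$ be a compact subset and $S\subset K$ a closed real hypersurface. There are $C,\eta>0$ and, for all large $k$, sections $s_k$ of $L^k$ such that on $K$
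$$|\nabla^js_k|\le Ck^{j/2}\quad(j=0,1,2),\qquad |\bar\partial s_k|\le C,$$
and $|\partial s_k|\geq\eta\sqrt k$ wherever $|s_k|\le\eta$. At points of $S$ the last estimate holds for the restriction of $\partial s_k$ to $TS\cap JTS$.
\end{theorem}

Donaldson works on a closed manifold, but his construction adds up sections supported in small balls and applies unchanged over a compact subset. Mohsen obtains the estimate along $S$ by an arbitrarily small further perturbation.

For $n\geq2$, let $\Gamma$ be the contact open book with page $D^*S^{n-1}$ whose monodromy is the negative Dehn twist. It is a $(2n-1)$-sphere, and it is overtwisted \cite{CMP}. The zero section of a page gives a parametrized Legendrian sphere $\Lambda\subset\Gamma$. Attaching a Weinstein handle along $\Lambda$ composes the monodromy with a positive twist \cite{vK}. The result is therefore the contact boundary $\Gamma_0\cong S^{n-1}\times S^n$ of the Liouville domain $D^*S^{n-1}\times D^2$. We call a collar of $\Gamma$ with this handle attached a \textbf{trace}. It is a simply connected Liouville cobordism from $\Gamma$ to $\Gamma_0$.

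\begin{theorem}[Etnyre--Honda \cite{EH} for $n=2$, Eliashberg--Murphy \cite{EM} for $n\geq3$]\label{otcobordism}
For every closed connected cooriented contact manifold $Y^{2n-1}$ there is a connected Liouville cobordism with concave end $\Gamma$ and convex end $Y$.
\end{theorem}

For $n\geq3$ this is \cite[Theorem 1.1]{EM}, together with the remark made there that the formal cobordism always exists. After scaling the cobordism and adding a piece of symplectization, we can prescribe the contact form on $Y$.

\begin{theorem}[Gromov and Gromov--Lees, see \cite{Gr,ElMi}]\label{gromov}
\hfill
\begin{enumerate}[(i)]
\item Let $V$ be a connected non-compact manifold with compact boundary. Suppose that a non-degenerate two-form on $V$ and a closed two-form on $V$ agree near $\partial V$. Then there is a symplectic form on $V$ which agrees with them near $\partial V$.
\item Let $f$ be a map from $D^n$ to an exact symplectic manifold $(V^{2n},d\lambda)$ which near $\partial D^n$ is an immersion with $f^*\lambda=0$. Suppose that $df$ extends from a neighbourhood of $\partial D^n$ to a bundle injection $TD^n\to f^*TV$ with Lagrangian image. Then there is a Lagrangian immersion of $D^n$ equal to $f$ near $\partial D^n$.
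\end{enumerate}
\end{theorem}

\section{Donaldson sections on a punctured filling}

In this section and the next, symplectic manifolds have dimension $2n\geq4$. We begin with a condition that controls the Liouville field of a section on a collar.

\begin{definition}
Let $[t_1,t_2]\times\Sigma$ be part of a collar \eqref{collar}, and put $\ell=t_2-t_1$. A section $s$ of $L^k$ over it is \textbf{inward} if it is parallel along $\partial_t$ and there is $c>0$ with $c\max|s|<\ell/4$ and
\begin{equation}\label{inwardeq}
c\,Q(s)>|\nabla_{R_t}s|\ \text{ where } s=0,\qquad
c\,Q(s)>\frac{\Im(\bar s\,\nabla_{R_t}s)}{|s|}\ \text{ where } s\neq0 .
\end{equation}
\end{definition}

An inward section is positive. Moreover $X_s(t)=\lambda_s(R_t)$, so off the zero set \eqref{norm} gives
\begin{equation}\label{lyapunov}
k|s|\,X_s(t-c|s|)=c\,Q(s)-\frac{\Im(\bar s\,\nabla_{R_t}s)}{|s|}>0 .
\end{equation}

Suppose that $J$ preserves $\xi$ along $\Sigma$. Theorem \ref{DM} with $S=\Sigma$ then gives sections $\sigma_k$ of $L^k$ over $\Sigma$ such that, for some $C,\eta>0$ independent of $k$,
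\begin{equation}\label{estimates}
|\sigma_k|\le C,\qquad|\nabla\sigma_k|\le C\sqrt k,\qquad Q_\xi(\sigma_k)\geq\eta k\ \text{ wherever }|\sigma_k|\le\eta .
\end{equation}

\begin{proposition}\label{inward}
Let $\sigma_k$ satisfy \eqref{estimates}, and let $s$ be its extension to the collar by parallel transport along $\partial_t$. For every small $\delta>0$ and all large $k$, the section $s$ is positive on $[0,2\delta]\times\Sigma$ and inward on $[\delta,2\delta]\times\Sigma$.
\end{proposition}

\begin{proof}
After identifying the fibres by parallel transport along $\partial_t$, the connection on $L^k$ is $\nabla^\Sigma-ikt\tau$. Hence $Q(s)=\Pi_t(\Re\nabla\sigma_k,\Im\nabla\sigma_k)$. For small $\delta$ it follows that $Q(s)\geq\eta k/2$ wherever $|s|\le\eta$. There is also a constant $C'$ with
$$|Q(s)|\le C'k,\qquad |\nabla_{R_t}s+ikts|\le C'\sqrt k .$$
For $t\geq\delta$, both right-hand sides in \eqref{inwardeq} are therefore at most $C'\sqrt k-k\delta|s|$.

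Choose $c>0$ with $cC'\le\delta\eta/2$ and $cC<\delta/4$. Where $|s|\le\eta$, the inequalities hold as soon as $c\eta k/2>C'\sqrt k$. Where $|s|\geq\eta$, they hold as soon as $\delta\eta k/2>C'\sqrt k$.
\end{proof}

Next we construct sections which do not vanish near the concave boundary. The auxiliary form $\omega_0$ in the statement will let us treat irrational cohomology classes. Until Section \ref{last} we take $\omega_0=\omega$.

\begin{proposition}\label{sections}
Let $(W,\omega)$ be a punctured filling of $(\Sigma,\beta,\tau)$ with a prequantum bundle $L$. Let $e$ be a unit section of $L^N$ near $Y$ which is parallel for $\nabla+iN\lambda$. Let $J$ be compatible with $\omega$ and preserve $\xi$ along $\Sigma$, and let $\omega_0$ be a symplectic form which tames $J$ and equals $\omega$ near $Y$. Then for all large multiples $k$ of $N$ there are sections $\sigma_k$ of $L^k$ such that:
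\begin{enumerate}[(i)]
\item near $Y$, $\sigma_k$ is a positive function times $e^{k/N}$;
\item $\sigma_k$ and its restriction to $\Sigma$ are positive for $\omega_0$;
\item the restrictions to $\Sigma$ satisfy \eqref{estimates}.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a collar $[1-3\delta,1+3\delta]\times Y$ of $Y=\{u=1-3\delta\}$ on which $\omega_0=\omega$ and $\lambda=u\kappa$, with $\kappa$ a contact form. Change $J$ near $Y$, through compatible structures, so that on this collar it preserves $\ker\kappa$ and takes $\partial_u$ to the Reeb field. It is still tamed by $\omega_0$. The section
$$G=\exp\bigl(-k(u^2-1)/2\bigr)\,e^{k/N}$$
satisfies $\nabla G=-ku\,(du+i\kappa)\,G$. Thus $\bar\partial G=0$, and $\nabla G$ vanishes on $\ker\kappa$.

Enlarge $W$ by open collars, and take $s_k$ from Theorem \ref{DM} with $K=W$ and $S=\Sigma\sqcup\{u=1\}$. Set
$$\sigma_k=\chi_1G+\chi_2s_k .$$
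Here $\chi_1$ passes from $1$ to $0$ on $1+\delta\le u\le1+2\delta$, and $\chi_2$ passes from $0$ to $1$ on $1-2\delta\le u\le1-\delta$. Both are locally constant elsewhere. Properties (i) and (iii) are clear.

We claim that at every zero of $\sigma_k$, for large $k$,
\begin{equation}\label{atzeros}
|\partial\sigma_k|\geq\eta\sqrt k/2,\qquad|\bar\partial\sigma_k|\le C+1 .
\end{equation}
Where $u\le1-k^{-3/4}$ there are no zeros, since $|G|>C$. Where $u\geq1+k^{-3/4}$, and outside the collar, $\chi_1G$ and its covariant derivative tend to zero uniformly. There \eqref{atzeros} follows from the estimates for $s_k$.

It remains to consider a zero with $|u-1|\le k^{-3/4}$. At such a point $\bar\partial\sigma_k=\bar\partial s_k$ and $|G|=|s_k|$. If $|s_k|\geq\eta/2$, then $|\partial G|$ is at least a fixed multiple of $k$, and it dominates $|\partial s_k|=O(\sqrt k)$. If $|s_k|\le\eta/2$, compare with the corresponding point of $\{u=1\}$. Between the two points $s_k$ changes by $O(k^{-1/4})$ and $\nabla s_k$ by $O(k^{1/4})$. So on $\ker\kappa$, where $\partial\sigma_k=\partial s_k$, the norm of $\partial\sigma_k$ is at least $\eta\sqrt k-O(k^{1/4})$. This proves \eqref{atzeros}.

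By \eqref{atzeros}, the normalized derivative of $\sigma_k$ at its zeros is arbitrarily close to a non-zero complex linear form. The same is true of its restriction to $\xi$ along $\Sigma$. Since $\omega_0$ tames $J$, (ii) follows.
\end{proof}

\begin{corollary}\label{extension}
Take $\omega_0=\omega$ and a small $\delta>0$. For large $k$, after a change arbitrarily close to $\Sigma$, the section $\sigma_k$ extends to a positive section on $W\cup([0,2\delta]\times\Sigma)$ which is inward on $[\delta,2\delta]\times\Sigma$.
\end{corollary}

\begin{proof}
Identify the fibres by parallel transport along $\partial_t$, and use $\sigma_k(\phi(t),x)$. Here $0\le\phi'\le1$, and $\phi(t)=\min(t,0)$ outside a short interval around $0$. As the interval shrinks, the value of $Q$ at a zero over it approaches $(1-\phi')Q_\xi(\sigma_k)+\phi'Q(\sigma_k)$, evaluated at a zero on $\Sigma$. This is positive. Proposition \ref{inward} gives the rest.
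\end{proof}

\section{A cover that removes the concave boundary}

We now find, next to each copy of $\Gamma$, a domain whose finite covers contain traces.

\begin{proposition}\label{immersion}
Let $\kappa$ be a contact form for $\Gamma$ and let $\delta>0$. In $([0,\delta)\times\Gamma,d(e^t\kappa))$ there is an immersed Lagrangian disc whose parametrized boundary is $\{0\}\times\Lambda$ and which coincides near $\{t=0\}$ with the cylinder over $\Lambda$.
\end{proposition}

\begin{proof}
Extend a short cylinder over $\Lambda$ to a smooth map of the disc, with interior in $\{t>0\}$. By Theorem \ref{gromov}(ii), the only obstruction lies in $\pi_{n-1}U(n)$. The core of the handle in a trace $T$ is a Lagrangian disc with the same boundary. So the obstruction is the class of the complex bundle $TT$ on the $n$-sphere formed by the two discs. By Bott periodicity it vanishes for odd $n$, and for even $n$ it is detected by $c_{n/2}$.

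The space $T$ is homotopy equivalent to $S^{2n-1}\vee S^n$, and it is obtained from $\Gamma_0$ by attaching one $n$-cell. Hence $H_n(T,\Gamma_0)\to H_{n-1}(\Gamma_0)$ is a surjection $\Z\to\Z$, and therefore an isomorphism. It follows that $H_n(\Gamma_0)\to H_n(T)$ is onto. On $\Gamma_0$ the bundle $TT$ is the restriction of the tangent bundle of $T^*S^{n-1}\times\C$, which is trivial. So the obstruction vanishes.
\end{proof}

\begin{proposition}\label{plumbing}
Let $W$ be a punctured filling with a prequantum bundle, such that every component of $Y$ is contactomorphic to $\Gamma$. Let $m\geq2$. In any neighbourhood of $Y$ there is a compact domain $P\supset Y$, with a primitive $\lambda$ of $\omega$ near $P$, such that:
\begin{enumerate}[(i)]
\item the closure $W'$ of $W\setminus P$, with this primitive, is a punctured filling;
\item the holonomy $h$ of $\nabla+i\lambda$ on $P$ satisfies $h^N=1$, where $N\geq m$ is a power of $m$;
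\item if $h^{N/m}$ becomes trivial on a finite covering $\tilde P\to P$, then $\tilde P$ contains disjoint traces, one attached to each component of the preimage of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat each component of $Y$ separately, and use the same large $N$ for all of them.

\emph{The domain.} Take $m$ copies $\Delta_i$, $i\in\Z/m$, of the disc in Proposition \ref{immersion}. Move them slightly by the Reeb flow so that their boundaries are disjoint. Perturb their interiors so that all intersections and self-intersections are transverse double points.

By the Lagrangian neighbourhood theorem, each disc extends to a symplectic immersion of a neighbourhood of the zero section in $(T^*D^n,dp\wedge dq)$. We choose these immersions to be standard in two places. Near a double point, they come from one Darboux chart in which the branches are $\{p=0\}$ and $\{q=0\}$. Near the boundary, they come from an identification of a neighbourhood of the Legendrian sphere with a neighbourhood of the zero section of its one-jet bundle. There $e^t\kappa=p\,dq-d\langle p,\partial_t\rangle$.

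Give each disc a metric $g$ which is Euclidean in the double point charts and a product near the boundary. Let $V$ be the vector field on the disc equal to $\chi(|q|)\,q/2$ in those charts, to $\chi(t)\partial_t$ near the boundary, and to zero elsewhere. Here $\chi$ is a non-increasing cut-off function equal to $1$ near $0$. Then $\mathcal L_Vg\le g$. The forms
$$\lambda=p\,dq-d\langle p,V\rangle$$
agree with $e^t\kappa$ near $\Gamma$. Near a double point both branches give $\frac12(p\,dq-q\,dp)$. So they define a primitive of $\omega$ near $\Gamma\cup\bigcup\Delta_i$. Its Liouville field is $p\,\partial_p$ plus the cotangent lift of $V$, and hence
$$X(|p|^2)=2|p|^2-(\mathcal L_Vg)(p^\sharp,p^\sharp)\geq|p|^2 .$$
Let $P$ be the union of a thin collar of $\Gamma$ and of thin tubes $\{|p|\le\rho\}$. The Liouville field points out of $P$ along $\partial P\setminus\Gamma$, which gives (i).

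\emph{The covering.} The domain $P$ retracts onto $\Gamma\cup\bigcup\Delta_i$. This is a simply connected space $K$, consisting of $\Gamma$ and $m$ abstract discs, with finitely many pairs of points $(x_j,x_j')$ identified. So $\pi_1(P)$ is free, with one generator for each pair. Put $e_j=1$ if $x_j$ and $x_j'$ lie on the same disc, and $e_j=0$ otherwise.

These numbers define a $\Z/m$-covering $\hat P$ of $P$. It retracts onto copies $K_i$ of $K$, $i\in\Z/m$, in which $x_j\in K_i$ is identified with $x_j'\in K_{i+e_j}$. In $K_i$ select the disc $\Delta_i$. A double point of the selected discs would require $x_j\in\Delta_i$ and $x_j'\in\Delta_{i+e_j}$. This is impossible by the definition of $e_j$. Thus the selected discs are embedded and disjoint, and there is one on each lift of $\Gamma$.

By the Lagrangian neighbourhood theorem, a lift of $\Gamma$ together with its selected disc has the same neighbourhood as $\Gamma$ together with the core of the handle. Weinstein handles can be taken arbitrarily thin, so $\hat P$ contains disjoint traces. Since traces are simply connected, they lift to every covering of a component of $\hat P$.

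\emph{The holonomy.} Adding a small closed one-form to $\lambda$ preserves (i), and changes $h$ on the free generators by arbitrary small amounts. If $N$ is a large power of $m$, we can therefore arrange that $h$ takes the value $\exp(2\pi i\,a_j/N)$ on the $j$-th generator, where $a_j\equiv e_j \bmod m$. Then (ii) holds, and $h^{N/m}$ has the same kernel as the monodromy of $\hat P$. Each component of a covering as in (iii) therefore covers a component of $\hat P$. This proves (iii).
\end{proof}

\begin{proposition}\label{removal}
Suppose that a punctured filling contains disjoint traces, one attached to each component of its concave boundary. Then it can be changed, inside these traces, into a filling. If it has a prequantum bundle, the restriction of that bundle to the complement of the traces extends to the filling.
\end{proposition}

\begin{proof}
Let $T$ be one of the traces, with Liouville form $\lambda_T$. Every contact form on $\Gamma_0$ is induced on the boundary of a domain in the completion of $D^*S^{n-1}\times D^2$. So we can replace $T$ by such a domain, matching the Liouville forms. As $T$ is simply connected, a prequantum bundle on it is isomorphic to the trivial bundle with connection $d-i\lambda_T$. This extends over the new domain.
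\end{proof}

\section{Punctured fillings of Hamiltonian structures}

We will build a punctured filling of $\Sigma$ from a collar, by filling a Donaldson hypersurface of $\Sigma$ and thickening that filling to a disc bundle. The hypersurface need not be fillable, so we also have to replace it by its branched covers.

Let $(D,\omega_D)$ be a symplectic manifold with a prequantum bundle $L$. Denote by $w$ the tautological section on the total space of $L^k$, and put $\mu_w=\frac12\Im(\bar w\nabla w)$. The \textbf{standard model} of exponent $k$ over $D$ is a disc bundle $\{|w|\le r\}$, $r\le1$, with the symplectic form
\begin{equation}\label{model}
\omega_D+\tfrac1k\,d\mu_w=\bigl(1-\tfrac12|w|^2\bigr)\omega_D+\tfrac1k\,d\bigl(\tfrac12|w|^2\bigr)\wedge\Im(\nabla w/w);
\end{equation}
compare \cite{Bi}. Its prequantum bundle is the pull-back of $L$ with connection $\nabla-\frac ik\mu_w$. The section $w$ is positive, and $X_w(|w|^2)=|w|^2-2<0$.

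\begin{definition}
Let $(\Sigma^{2n-1},\beta)$ be a Hamiltonian structure with a prequantum bundle $L$, where $n\geq2$. A \textbf{partial filling of exponent $k$} is a compact symplectic manifold with corners, with a prequantum bundle extending $L$, whose boundary is the disjoint union of $\Sigma$ and of $Y\cup F$, where:
\begin{enumerate}[(i)]
\item a neighbourhood of the face $F$ is identified, with its bundle, with the standard model of exponent $k$ over a collar $[0,\delta)\times B$ of a Hamiltonian structure $B^{2n-3}$, and $F$ is the part over $\{0\}\times B$;
\item near the face $Y$ there is a nowhere vanishing section $s$ of $L^k$, equal to $w$ in this model, such that $X_s$ points inwards along $Y$.
\end{enumerate}
We call $B$, with its prequantum bundle, the \textbf{rim}.
\end{definition}

\begin{remark}\label{closing}
Suppose that the rim has a filling to which its prequantum bundle extends. Gluing the standard model over that filling along $F$ gives a punctured filling of $\Sigma$. The bundle $L$ extends to it, with order dividing $k$.
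\end{remark}

\begin{remark}\label{tube}
A thin tube around the zero set $D$ of a positive section $s$ of $L^k$ can be ended at any closed cooriented hypersurface $B\subset D$ so that (i) and (ii) hold there. Indeed, a positive function times $\nabla s$ identifies the symplectic normal bundle of $D$ with that of the standard model. The symplectic neighbourhood theorem then identifies a neighbourhood of $B$ with a piece of the model, and the identification lifts to the prequantum bundles. Along $D$ the derivatives of $s$ and $w$ differ by a positive function. So we can interpolate between them by a cut-off function. Near $D$ this gives a positive section with zero set $D$, equal to $w$ near $B$ and to $s$ away from $B$. By \eqref{norm}, its Liouville field points into its thin tubes.
\end{remark}

\begin{proposition}\label{partial}
Every Hamiltonian structure of dimension at least three with a prequantum bundle has a partial filling of exponent $k$ for all large $k$.
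\end{proposition}

\begin{proof}
Work in the half $\{t\le0\}$ of the collar \eqref{collar}. Apply Theorem \ref{DM} and Proposition \ref{inward} to a level below $\Sigma$. For large $k$ this gives an inward section $s$ on some $[t_1,t_2]\times\Sigma$ with $t_2<0$. Its zero set is $[t_1,t_2]\times B$. With $c$ and $\ell$ as in the definition of inward, take the union of
$$[t_2,0]\times\Sigma,\qquad\{t-c|s|\geq t_1+\ell/3\},\qquad\{|s|\le\rho\},$$
where $\rho$ is small and the tube is ended at $\{t_1+\ell/6\}\times B$ as in Remark \ref{tube}. The face $\{t-c|s|=t_1+\ell/3\}$ lies in $\{t<t_2\}$. The Liouville field points inwards along it by \eqref{lyapunov}, and along the tube by \eqref{norm}.
\end{proof}

\begin{proposition}\label{branching}
Consider a partial filling of exponent $k$ with rim $B$. Let $\sigma$ be an inward section of $L^{km}$ over $[t_1,t_2]\times B\subset(0,\delta)\times B$, where $m\geq2$, and put $t_0=t_1+\ell/6$. For all small $\epsilon>0$ there is a partial filling of exponent $km$ whose rim is the level $\{t=t_0\}$ of the cover $\{v\in L^k:v^m=\sigma\}$, with the form and the connection
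\begin{equation}\label{newrim}
\pi^*\omega+\tfrac{\epsilon^2}{k}\,d\mu,\qquad\pi^*\nabla-\tfrac{i\epsilon^2}{k}\,\mu .
\end{equation}
\end{proposition}

\begin{proof}
In the standard model over $[t_1,t_2]\times B$, put $v=w/\epsilon$ and
$$f=v^m-\sigma .$$
The zero set of $f$ is the cover in the statement, and the model induces \eqref{newrim} on it.

Let $\nu=(1-\frac12|w|^2)^{-1}$. By \eqref{model}, the Poisson bivector of the model is $\nu$ times the horizontal lift of that of the base, plus $k$ times the standard bivector of the fibre. Thus on the zero set
$$Q(f)=\nu\, Q(\sigma)+km^2\epsilon^{-2}|v|^{2m-2}.$$
Near $v=0$ the first term is positive there, and elsewhere the second dominates for small $\epsilon$. So $f$ is positive. If $\nabla$ denotes the pull-back connection, then
$$\lambda_f=\tfrac1k\mu_w-\tfrac1{km}\Im(\nabla f/f),$$
and the vector field dual to $\frac1k\mu_w$ is half the radial field of the fibre.

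Choose a smooth function $g:[0,\infty)\to[0,\ell/2)$ with $g(0)=0$ and $g'>0$. We require that $g'=c$ near $[0,\max|\sigma|]$, and that $g'(x)$ is a constant times $x^{-3/2}$ for large $x$. Off the zero set of $f$, the formulas above give
\begin{multline}\label{key}
km|f|\;X_f\bigl(t-g(|f|)\bigr)=\nu\,\frac{\Im(\bar f\,\nabla_{R_t}\sigma)}{|f|}\\
+g'(|f|)\Bigl(\nu\,Q(\sigma)+km^2\epsilon^{-2}|v|^{2m-2}-\tfrac12km^2\Re(\bar f v^m)\Bigr).
\end{multline}
We claim that \eqref{key} is positive for small $\epsilon$. There are three ranges of $|v|$. The first two are chosen independently of $\epsilon\le1$.

For small $|v|$, discard the non-negative term containing $\epsilon^{-2}$. As $v\to0$, every limit value of what remains has the form $\Im(\bar\zeta\,\nabla_{R_t}\sigma)+c\,Q(\sigma)$. Here $|\zeta|=1$, and $\zeta=-\sigma/|\sigma|$ if $\sigma\neq0$. These values are positive by \eqref{inwardeq}. By compactness, \eqref{key} is positive for $|v|\le v_1$, for some $v_1>0$.

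For large $|v|$, note that $\epsilon^{-2}|v|^{2m-2}=|v|^{2m}/|w|^2\geq|v|^{2m}$. The bracket is therefore at least a constant times $|v|^{2m}$, and $g'(|f|)$ is at least a constant times $|v|^{-3m/2}$. The first term of \eqref{key} is bounded. So \eqref{key} is positive for $|v|\geq v_2$, for some $v_2$.

For $v_1\le|v|\le v_2$, the term containing $\epsilon^{-2}$ dominates when $\epsilon$ is small. This proves the claim.

Now remove from the given partial filling the part of the model over $\{t<t_2\}$. Put back the union of
$$\{|w|\le r,\ t-g(|f|)\geq t_1+\ell/3\}\qquad\text{and}\qquad\{|f|\le\rho\},$$
where $\rho$ is small and the tube is ended at the level $t_0$ as in Remark \ref{tube}. The new faces lie in $\{t<t_1+5\ell/6\}$. Except on the end of the tube, the Liouville field points inwards along them by \eqref{key} and \eqref{norm}.

Finally, cut off $\sigma$ in the definition of $f$ by a function of $t$, between $t_1+5\ell/6$ and $t_2$. Then $f$ extends along the rest of the old face $Y$ as $(s/\epsilon)^m$. On $\{|w|=r\}$ the field $X_f$ converges to $X_w$ as $\epsilon\to0$, so it points inwards there too.
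\end{proof}

We can now run the induction. The condition on the order in the statement is what allows us to use Theorem \ref{otcobordism} without losing the prequantum bundle.

\begin{theorem}\label{punctured}
Let $(\Sigma^{2n-1},\beta)$ be a Hamiltonian structure with a prequantum bundle $L$, where $n\geq1$, and let $d$ be a positive integer. Then $\Sigma$ has a punctured filling to which $L$ extends as a prequantum bundle, with finite order coprime to $d$.
\end{theorem}

\begin{proof}
If $n=1$, then $\Sigma$ is a union of circles. Fill them by discs whose areas match the holonomies of $L$ modulo $2\pi$.

Let $n\geq2$. By Proposition \ref{partial} there is a partial filling whose exponent $k$ is coprime to $d$. Let $B$ be its rim. If $n=2$, fill $B$ by discs and apply Remark \ref{closing}. Suppose from now on that $n\geq3$. By induction, $B$ has a punctured filling $W$ to which $L$ extends, with order $N$ coprime to $dk$. We change the rim twice.

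\emph{First cover: making the order one.} Choose a large multiple $m_1$ of $N$ which is coprime to $d$. Proposition \ref{sections} and Corollary \ref{extension} give a positive section $\sigma$ of $L^{km_1}$ on $W$ and on a collar above it, which is inward on some $[t_1,t_2]\times B$. Proposition \ref{branching} gives a partial filling of exponent $k_1=km_1$, with rim $B_1$.

Let $W_1$ be the cover $\{v\in L^k:v^{m_1}=\sigma\}$ of $W\cup([0,t_0]\times B)$. Give it the form and the connection \eqref{newrim}, with $\mu$ cut off to zero near the concave boundary. By Proposition \ref{cover}, for small $\epsilon$ it is a punctured filling of $B_1$ carrying the bundle of $B_1$. Near its concave boundary, $v/|v|$ is a parallel section of the flat bundle $L^k$, by Proposition \ref{sections}(i). So the order of $L$ on $W_1$ divides both $k$ and $N$, and it equals one.

Glue a cobordism from Theorem \ref{otcobordism} to each component of the concave boundary of $W_1$. Since the order is one, $L$ extends over these as the trivial bundle with connection $d-i\lambda$. We may thus assume that the concave boundary of $W_1$ consists of copies of $\Gamma$.

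\emph{Second cover: removing the concave boundary.} Choose a prime $m$ which does not divide $dk_1$. Apply Proposition \ref{plumbing} to $W_1$ to obtain $P$, $W_1'$ and $h$. Let $m_2$ be a large power of $m$. Apply Proposition \ref{sections} and Corollary \ref{extension} to $W_1'$, using a parallel section $e$ defined on all of $P$. The resulting section $\sigma$ of $L^{k_1m_2}$ extends over $P$ as a positive function times a power of $e$.

As before, we obtain a partial filling of exponent $k_1m_2$ whose rim $B_2$ has a punctured filling $\{v\in L^{k_1}:v^{m_2}=\sigma\}$. We now cut off $\mu$ near $P$. Over $P$ the cover is unbranched, and $v/|v|$ trivializes the pull-back of $h^{k_1}$. The order of $h$ is a power of $m$, so the pull-back of $h$ is trivial. By Propositions \ref{plumbing}(iii) and \ref{removal}, the rim $B_2$ has a filling to which its bundle extends.

Remark \ref{closing} now gives a punctured filling of $\Sigma$. Its order divides $k_1m_2$, which is coprime to $d$.
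\end{proof}

The integrality of $\beta$ can now be dropped.

\begin{corollary}\label{general}
Every Hamiltonian structure $(\Sigma^{2n-1},\beta)$ with $n\geq2$ has a connected punctured filling whose concave boundary consists of copies of $\Gamma$.
\end{corollary}

\begin{proof}
The collar \eqref{collar} gives $\Sigma$ a stable complex structure. Choose integral classes spanning $H^2(\Sigma;\R)$, and view them as a map to a product of copies of $\C P^\infty$. The complex bordism groups of a point vanish in odd degrees \cite{Mi}. So do those of this product, which has only even cells. Hence $\Sigma$ bounds a compact stably complex manifold $V$ to which $[\beta]$ extends. By taking connected sums we may assume that $V$ is connected.

The complement of a point in $V$ is, up to homotopy, $\Sigma$ with cells of dimension at most $2n-1$ attached. The inclusion $SO(2n)/U(n)\to SO/U$ is $(2n-1)$-connected. So on this complement the form \eqref{collar} extends as a non-degenerate form, and it also extends as a closed form. By Theorem \ref{gromov}(i) it extends as a symplectic form.

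Remove a ball around the point. The boundary sphere, oriented as the boundary of the ball, has an exact Hamiltonian structure, and therefore a prequantum bundle. Glue in a connected punctured filling of this sphere from Theorem \ref{punctured}. Then glue cobordisms from Theorem \ref{otcobordism} to the concave boundary.
\end{proof}

\section{A $b$-symplectic realization theorem}\label{last}

We first prove the general statement for symplectic manifolds with boundary.

\begin{theorem}\label{capping}
Let $(U,\omega)$ be a compact symplectic manifold of dimension $2n\geq4$, and let $m\geq2$. Let $\Sigma$ be a union of components of $\partial U$, possibly empty, with a framing $\tau$. There are a Hermitian line bundle $E$ with connection over $U$ and a positive section $\sigma$ of $E^m$, also positive on $\Sigma$, with the following property. Let $\chi$ equal $1$ near $\sigma^{-1}(0)$, and let $\epsilon>0$ be small. Then
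$$\bigl(U_\sigma,\ \pi^*\omega+\epsilon\,d(\chi\mu)\bigr)$$
is a domain in a compact symplectic manifold $\tilde W$ whose whole boundary is $\pi^{-1}(\Sigma)$. If $\sigma$ has a zero and every component of $U$ meets $\partial U\setminus\Sigma$, then $\tilde W$ is connected.
\end{theorem}

\begin{proof}
Apply Corollary \ref{general} to $\partial U\setminus\Sigma$ with its orientation reversed, and glue the result to $U$. We obtain a punctured filling $(W,\omega)$ of $\Sigma$ whose concave boundary $Y$ consists of copies of $\Gamma$.

Fix a collar of $Y$ disjoint from $U$. Since $H^2(Y;\R)=0$, there are closed forms $\omega'$, arbitrarily close to $\omega$ and equal to it on this collar, for which $[\omega']/2\pi$ is rational. Fix an $\omega$-compatible almost complex structure preserving $\xi$ along $\Sigma$. If $\omega'$ is close enough to $\omega$, there is a nearby $\omega'$-compatible structure $J$ which preserves $\xi$ and is tamed by $\omega$. After multiplying both forms by the same constant, we may assume that $\omega'$ has a prequantum bundle $L$.

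Apply Proposition \ref{plumbing} to $(W,\omega')$ inside the collar, to obtain $P$, $W'$, $h$ and $N$. Let $k=Nk'$, where $k'$ is large and $k'\equiv1\bmod m$. Apply Proposition \ref{sections} to $(W',\omega')$, with $\omega$ as the auxiliary form and with a parallel section $e$ defined on all of $P$. We get a section $\sigma$ of $L^k$ which is positive for $\omega$, both on $W'$ and on $\Sigma$. Extend it over $P$ as a positive function times $e^{k'}$.

Put $E=L^{k/m}$. Extend $\chi$ to $W$ so that it equals $1$ near $\sigma^{-1}(0)$ and vanishes near $P$. By Proposition \ref{cover}, $W_\sigma$ is a punctured filling of $\pi^{-1}(\Sigma)$ which contains $U_\sigma$. Over $P$ the cover is unbranched, and $v/|v|$ trivializes the pull-back of $h^{k/m}=h^{N/m}$. Propositions \ref{plumbing}(iii) and \ref{removal} turn $W_\sigma$ into a filling $\tilde W$ without changing $U_\sigma$.

Under the last hypothesis $W$ is connected. So is $W_\sigma$, since all its sheets meet over a zero of $\sigma$. Replacing the traces preserves connectedness, because $\Gamma_0$ is connected.
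\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{capping} to $U=[-1,0]\times Z$ with $\omega=\beta+dt\wedge\alpha$, taking $\Sigma=\{0\}\times Z$ and $\tau=\alpha$. Let $B$ be the zero set of $\sigma$ on $Z$. Positivity of $\sigma$ on $Z$ says that $\alpha\wedge\beta^{n-2}$ is a volume form on $B$, so $B$ is cosymplectic.

On each component of $Z$ the integral of $\alpha\wedge(\omega')^{n-1}$ is positive. As $\alpha$ is closed, $[\omega']$ is non-zero there, and so is the real Chern class of $L^k$. Hence $B$ meets every component.

Let $\tilde Z=\pi^{-1}(Z)$ and $\gamma=\epsilon\chi\mu$, with $\chi$ supported close to $\sigma^{-1}(0)$. By Proposition \ref{cover}, the closed form $\pi^*\alpha$ is a framing for $\pi^*\beta+d\gamma$. This is (i). The manifold $\tilde W$ gives (ii), and Proposition \ref{double} gives (iii).
\end{proof}

We end with two remarks and two examples.

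\begin{remark}
The branch locus $B$ is itself a critical hypersurface, with no cover needed. Indeed, the zero set of $\sigma$ in $W$ avoids the concave boundary, so it is a filling of $B$, and Proposition \ref{double} applies.
\end{remark}

\begin{remark}
The topology of the filling can be partly prescribed. Let $V$ be any compact connected manifold bounded by $Z$, over which $\beta+dt\wedge\alpha$ extends both as a non-degenerate form and as a closed form. By Theorem \ref{gromov}(i), the complement $U$ of a ball in $V$ is symplectic. Theorem \ref{capping} then gives a filling of a cyclic branched cover of $Z$ which contains a cyclic branched cover of $U$. In particular, this filling maps to $V$ with degree $m$.
\end{remark}

\begin{example}\label{necessary}
Let $Z=(S^1\times S^2)\sqcup(S^1\times T^2)$, with the product cosymplectic structures. Suppose that $Z$ were the critical hypersurface of a closed connected orientable $b$-symplectic manifold. Some component of the complement of $Z$ would then be adjacent to both components of $Z$. Removing collars would give a compact connected symplectic $4$-manifold bounded by symplectic sphere bundles and torus bundles over the circle, with both kinds present. Geiges and Zehmisch \cite{GZ} showed that no such manifold exists. So Theorem \ref{main} fails without the cover. With the cover, any finite collection of closed cosymplectic manifolds of the same dimension occurs in a single connected $b$-symplectic manifold.
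\end{example}

\begin{example}
Let $\kappa$ be an overtwisted contact form on a closed $3$-manifold $\Sigma$. The Hamiltonian structure $d\kappa$ has no filling, by the theorem of Gromov and Eliashberg \cite{El90}. Theorem \ref{capping}, applied to a collar, gives a branched double cover of $\Sigma$ which does have one. Thus the cover in Theorem \ref{capping} is needed even for connected $\Sigma$, and the degree two is optimal.
\end{example}

\end{document}
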